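\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A cutoff estimate on lattices]{A cutoff estimate for dissipative
systems on infinite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Slijep\v{c}evi\'{c}'s theorem on
compact, bounded extended dissipative systems on $\Z$ and $\Z^{2}$: every
$\omega$-limit set contains an equilibrium, and periodic orbits, uniformly
recurrent points, minimal sets and supports of invariant measures all lie in
the set of equilibria. One summation by parts and one completed square replace
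the analysis of a Riccati recurrence. The same estimate gives the known growth
rates of the energy flux and dissipation in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Many evolution equations on the lattice $\Z^{N}$ dissipate an energy that is
finite at each site but has an infinite sum. A standard example is the
Frenkel-Kontorova chain
\begin{equation*}
\partial_{t}u(\alpha)=u(\alpha+1)-2u(\alpha)+u(\alpha-1)-V'(u(\alpha)),
\qquad \alpha\in\Z,
\end{equation*}
with a periodic potential $V$. The energy lost in a bounded region can be
replaced by energy arriving from far away, so the LaSalle principle is not
available. Slijep\v{c}evi\'{c} \cite{S13} showed that a good part of it
survives when $N\leq 2$, provided that the square of the energy flux is
controlled by the dissipation. Our purpose is to give a simpler proof of his
main theorem \cite[Theorem 4]{S13}. It appears below as Theorem \ref{t:main},
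with the same hypotheses and conclusions.

The subject goes back to \cite{S00} for chains, and to Gallay and
Slijep\v{c}evi\'{c} \cite{GS01}, \cite{GS15} for partial differential
equations. In \cite{GS15} the time-integrated flux through a sphere is
compared, as a function of the radius, with a solution of a Riccati equation.
The lattice proof in \cite{S13} makes a similar comparison with a
non-autonomous quadratic recurrence. Its bounded solutions are located by
compactifying the recurrence to a planar map, constructing a centre manifold,
continuing it globally and proving that it is monotone. A further estimate is
then needed for $N=2$. Inequalities between successive cubes also underlie the
free energy method of Holley and Stroock \cite{HS77} for stochastic spin
systems, which Jahnel and K\"{o}ppl \cite{JK23} extended to exclude periodic
orbits.

Here we do not follow the flux from one cube to the next. We multiply the
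energy balance by the square of an explicit, finitely supported function, and
sum over the lattice. This is the classical Caccioppoli, or test function,
argument (see \cite{MP01}, and \cite{HJ14} for graphs). Our cutoff is the one
familiar from the recurrence of the planar random walk and the criterion of
Nash-Williams \cite{NW59}. The closest use of such an argument known to us is
in \cite[Section 4]{GS22}, where the energy of an extended dissipative system
on the real line is localized with the weight $1/\cosh(\epsilon(x-x_{0}))$.

Two things change in our setting. In the plane, dilating a fixed weight does
not make the error small, which is why the cutoff is logarithmic there. On a
lattice, the product rule also has an extra term that the dissipation does not
absorb. We control it by the one-line bound (\ref{r:sup}), which holds because
the discrete divergence is a bounded operator. From \cite{GS15}, \cite{S13} we
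keep the idea of integrating the flux in time, and the compactness step in
Proposition \ref{p:time}.

In Section \ref{s:cutoff} we prove the cutoff inequality, and in Section
\ref{s:flux} we apply it to the energy balance. The main theorem follows in
Section \ref{s:main}, where we also dispense with the theorems of Birkhoff and
Furstenberg quoted in \cite{S13}. Section \ref{s:app} is not needed for the
main theorem. It recovers the flux bounds of \cite{S13}, up to constants
depending on $N$, and the theorem on energy increasing solutions.

\section{Cutoff functions on lattices}\label{s:cutoff}

We use the notation of \cite{S13}. Let
$\varepsilon_{1},\dots,\varepsilon_{N}$ be the standard basis of $\Z^{N}$. For
$w:\Z^{N}\to\R$ and $v:\Z^{N}\to\R^{N}$, put
\begin{equation*}
\partial_{j}^{\ast}w(\alpha)=w(\alpha+\varepsilon_{j})-w(\alpha),\qquad
\dv v(\alpha)=\sum_{j=1}^{N}
\bigl(v_{j}(\alpha)-v_{j}(\alpha-\varepsilon_{j})\bigr),
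\end{equation*}
and $\nabla^{\ast}w=(\partial_{1}^{\ast}w,\dots,\partial_{N}^{\ast}w)$. We write
$|\cdot|$ for the Euclidean norm and $\|v\|_{\infty}=\sup_{\alpha}|v(\alpha)|$.
If $w$ has finite support, a shift of the summation index gives
\begin{equation}
\sum_{\Z^{N}}w\dv v=-\sum_{\Z^{N}}v\cdot\nabla^{\ast}w.  \label{r:parts}
\end{equation}

For an integer $r\geq1$, let $C^{\ast}(r)=\{-r+1,\dots,r\}^{N}$. Given a finite
non-empty set $J$ of positive integers, define
\begin{equation*}
H_{J}=\sum_{r\in J}r^{1-N},\qquad
\chi_{J}=\frac{1}{H_{J}}\sum_{r\in J}r^{1-N}\,1_{C^{\ast}(r)}.
\end{equation*}
Thus $0\leq\chi_{J}\leq1$, with $\chi_{J}=1$ on $C^{\ast}(\min J)$ and
$\chi_{J}=0$ outside $C^{\ast}(\max J)$. Exactly $N2^{N}r^{N-1}$ lattice edges
join $C^{\ast}(r)$ to its complement, and no edge does so for two values of
$r$. Hence
\begin{equation}
\sum_{\Z^{N}}|\nabla^{\ast}\chi_{J}|^{2}
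=\sum_{r\in J}N2^{N}r^{N-1}\left(\frac{r^{1-N}}{H_{J}}\right)^{2}
=\frac{N2^{N}}{H_{J}}.  \label{r:capacity}
\end{equation}

\begin{lemma}\label{l:cutoff}
Let $\tau>0$ and $a,g:\Z^{N}\to\R$, and let $v:\Z^{N}\to\R^{N}$ be bounded.
Assume that
\begin{equation}
g=a+\dv v,\qquad |v|^{2}\leq\tau g.  \label{r:hyp}
\end{equation}
Then for $1\leq R<\min J$,
\begin{equation*}
\sum_{C^{\ast}(R)}g\leq\sum_{\Z^{N}}\chi_{J}^{2}\,a
+\frac{N2^{N}(\tau+\|v\|_{\infty})}{H_{J}}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\chi=\chi_{J}$. Since $\partial_{j}^{\ast}(\chi^{2})
=2\chi\,\partial_{j}^{\ast}\chi+(\partial_{j}^{\ast}\chi)^{2}$, formula
(\ref{r:parts}) gives
\begin{equation*}
\sum_{\Z^{N}}\chi^{2}a=\sum_{\Z^{N}}\Bigl[\chi^{2}g
+2\chi\,v\cdot\nabla^{\ast}\chi
+\sum_{j=1}^{N}v_{j}(\partial_{j}^{\ast}\chi)^{2}\Bigr].
\end{equation*}
On $C^{\ast}(R)$ we have $\chi=1$ and $\nabla^{\ast}\chi=0$, so the bracket
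equals $g$. At every other site it is at least
$-(\tau+\|v\|_{\infty})|\nabla^{\ast}\chi|^{2}$, because
\begin{equation*}
\chi^{2}g+2\chi\,v\cdot\nabla^{\ast}\chi+\tau|\nabla^{\ast}\chi|^{2}
\geq\frac{1}{\tau}\,|\chi v+\tau\nabla^{\ast}\chi|^{2}\geq0.
\end{equation*}
Summing and using (\ref{r:capacity}) proves the claim.
\end{proof}

\section{The assumptions and the flux estimate}\label{s:flux}

Let $\varphi:X\times[0,\infty)\to X$ be a continuous semiflow on a metrizable
space. We write $u(t)=\varphi(u,t)$, and denote by $\mathcal{E}$ the closed set
of equilibria, that is, of points with $u(t)=u$ for all $t\geq0$. Suppose that
each $u\in X$ has an energy $e_{u}:\Z^{N}\to\R$, a dissipation
$d_{u}:\Z^{N}\to\R$ and a flux $f_{u}:\Z^{N}\to\R^{N}$, each a bounded function.
Along a fixed orbit we write $e(\alpha,t)=e_{u(t)}(\alpha)$, and similarly for
$d$ and $f$. The axioms of \cite{S13} are as follows.

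\begin{description}
\item[(A1)] $e_{u}\geq0$ and $d_{u}\geq0$.

\item[(A2)] For each $\alpha$, the values $e_{u}(\alpha)$, $d_{u}(\alpha)$,
$f_{u}(\alpha)$ depend continuously on $u$. Along each orbit, the norms
$\|e\|_{\infty}$, $\|d\|_{\infty}$, $\|f\|_{\infty}$ depend continuously on $t$.

\item[(A3)] $d_{u}\equiv0$ implies $u\in\mathcal{E}$.

\item[(A4)] Along each orbit, $\partial_{t}e=-d+\dv f$ in the sense of
distributions in $t$.

\item[(A5)] $|f_{u}|^{2}\leq b(\|e_{u}\|_{\infty})\,d_{u}$ for a fixed
non-decreasing $b:\R^{+}\to\R^{+}$.
\end{description}

\begin{definition}
A semiflow with this structure is called a \textbf{Lattice EDS} (extended
dissipative system). It is \textbf{bounded} if
$\sup_{u\in X}\|e_{u}\|_{\infty}<\infty$.
\end{definition}

Fix an orbit and $T>0$, and let $v(\alpha)=\int_{0}^{T}f(\alpha,t)\,dt$. This
field is bounded by (A2). The energy in a cube, the total dissipation in it and
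the total flux into it are
\begin{equation*}
E(R,T)=\sum_{C^{\ast}(R)}e(\cdot,T),\quad
D(R,T)=\sum_{C^{\ast}(R)}\int_{0}^{T}d(\cdot,t)\,dt,\quad
F(R,T)=\sum_{C^{\ast}(R)}\dv v.
\end{equation*}
The right-hand side of (A4) is continuous in $t$ at each site, so integration
gives
\begin{equation}
e(\cdot,T)+\int_{0}^{T}d(\cdot,t)\,dt=e(\cdot,0)+\dv v.  \label{r:balance}
\end{equation}

For a bounded Lattice EDS, (A5) provides $\beta>0$ such that
$|f_{u}|^{2}\leq\beta d_{u}$ for all $u\in X$. Let $e_{0}>0$ be any upper bound
for $e(\cdot,0)$. By (\ref{r:balance}) and (A1),
\begin{equation}
D(R,T)\leq F(R,T)+(2R)^{N}e_{0}.  \label{r:DF}
\end{equation}

\begin{proposition}\label{p:flux}
For a bounded Lattice EDS, all $T>0$ and all integers $L>R\geq1$,
\begin{equation}
F(R,T)\leq2^{N}(L^{N}-R^{N})e_{0}
+N2^{N}\,\frac{(2N+1)\beta T+\sqrt{\beta e_{0}T}}{\sum_{r=R+1}^{L}r^{1-N}}.
\label{r:flux}
\end{equation}
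\end{proposition}

\begin{proof}
Let $g$ be the left-hand side of (\ref{r:balance}), and put $a=e(\cdot,0)$ and
$\tau=\beta T$. By the Cauchy-Schwarz inequality,
$|v|^{2}\leq T\int_{0}^{T}|f|^{2}dt\leq\tau g$, so (\ref{r:hyp}) holds. Taking
suprema in (\ref{r:hyp}) gives
$\|v\|_{\infty}^{2}\leq\beta T(e_{0}+2N\|v\|_{\infty})$, and therefore
\begin{equation}
\|v\|_{\infty}\leq2N\beta T+\sqrt{\beta e_{0}T}.  \label{r:sup}
\end{equation}
Now apply Lemma \ref{l:cutoff} with $J=\{R+1,\dots,L\}$. Its left-hand side is
$E(R,0)+F(R,T)$, while $\sum\chi_{J}^{2}a\leq E(R,0)+2^{N}(L^{N}-R^{N})e_{0}$.
\end{proof}

\section{Equilibria and recurrence in dimensions 1,2}\label{s:main}

The dimension enters only through the divergence of the series
$\sum r^{1-N}$.

\begin{proposition}\label{p:time}
Consider a bounded Lattice EDS with $N\leq2$, and a compact set
$K\subset X\setminus\mathcal{E}$. Then, uniformly in $u\in X$,
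\begin{equation*}
\lim_{T\to\infty}\frac{1}{T}\int_{0}^{T}1_{K}(u(t))\,dt=0.
\end{equation*}
\end{proposition}

\begin{proof}
The sets $\{u\in X:\sum_{C^{\ast}(R)}d_{u}>1/R\}$ increase with $R$, are open by
(A2), and cover $K$ by (A3). One of them thus contains $K$, and for that $R$,
\begin{equation}
\int_{0}^{T}1_{K}(u(t))\,dt\leq R\,D(R,T).  \label{r:time}
\end{equation}
Choose one $e_{0}$ for all $u\in X$. By (\ref{r:DF}) and (\ref{r:flux}), for
every $L>R$,
\begin{equation*}
\limsup_{T\to\infty}\,\sup_{u\in X}\frac{D(R,T)}{T}
\leq\frac{N2^{N}(2N+1)\beta}{\sum_{r=R+1}^{L}r^{1-N}}.
\end{equation*}
The right-hand side tends to $0$ as $L\to\infty$.
\end{proof}

When $X$ is compact, $K$ can be the complement of any open neighbourhood of
$\mathcal{E}$, which gives \cite[Proposition 1]{S13}. We now reach the main
theorem.

\begin{theorem}\label{t:main}
Let $(X,\varphi)$ be a bounded Lattice EDS with $X$ compact and $N=1$ or $2$.
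Then:

\begin{description}
\item[(i)] there is no non-constant periodic orbit;

\item[(ii)] $\omega(u)\cap\mathcal{E}\neq\emptyset$ for every $u\in X$;

\item[(iii)] every uniformly recurrent point is an equilibrium;

\item[(iv)] every minimal non-empty, closed, positively invariant set is a
single equilibrium;

\item[(v)] every invariant Borel probability measure has its support in
$\mathcal{E}$.
\end{description}
\end{theorem}

Here $u$ is uniformly recurrent if, for each neighbourhood $U$ of $u$, finitely
many translates of $\{t\geq0:u(t)\in U\}$ cover $[0,\infty)$. We use only that
this set of return times has bounded gaps.

\begin{proof}
A non-empty, closed, positively invariant set is compact and contains a whole
orbit. By Proposition \ref{p:time}, it must contain an equilibrium $z$. If the
set is minimal, it equals $\{z\}$, which proves (iv).

The same observation applies to the orbit closure
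$\{u(t):t\geq0\}\cup\omega(u)$. Either $z\in\omega(u)$, or $z=u(t)$ for some $t$
and then $\omega(u)=\{z\}$. This proves (ii).

Let $u$ be uniformly recurrent. By (ii), there are times $t_{n}$ with
$u(t_{n})\to z\in\mathcal{E}$. Given a closed neighbourhood $U$ of $u$, choose a
bounded sequence $s_{n}\geq0$ with $u(t_{n}+s_{n})\in U$. Along a subsequence
$s_{n}\to s$, and then $u(t_{n}+s_{n})\to\varphi(z,s)=z$. Thus $z$ lies in every
such $U$, so $u=z$. This proves (iii). It also proves (i), since the return
times of a periodic point have bounded gaps.

Finally, let $\mu$ be an invariant Borel probability measure and let
$K\subset X\setminus\mathcal{E}$ be compact. By invariance, Fubini's theorem and
Proposition \ref{p:time},
\begin{equation*}
\mu(K)=\int_{X}\frac{1}{T}\int_{0}^{T}1_{K}(u(t))\,dt\,d\mu(u)
\longrightarrow0\qquad(T\to\infty).
\end{equation*}
The open set $X\setminus\mathcal{E}$ is a countable union of compact sets, so it
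has measure zero. This proves (v).
\end{proof}

\section{Further applications of the cutoff estimate}\label{s:app}

\subsection{Growth of the flux and dissipation}

Letting $L$ depend on $T$ in (\ref{r:flux}) gives the bounds of
\cite[Theorem 2]{S13}, up to constants. Below, $c$ denotes constants that
depend only on $N$.

\begin{corollary}\label{c:rates}
For a bounded Lattice EDS, all $T>0$ and all integers $R\geq1$:

\begin{description}
\item[(i)] if $N=1$, then $F(R,T)\leq c\sqrt{\beta e_{0}T}$;

\item[(ii)] if $N=2$ and $\beta T>e_{0}R^{2}$, then
$F(R,T)\leq c\,\beta T/\log\bigl(\beta T/(e_{0}R^{2})\bigr)$;

\item[(iii)] if $N\geq2$, then
$F(R,T)\leq c\,\bigl(R^{N-2}\beta T+R^{N-1}\sqrt{\beta e_{0}T}\bigr)$.
\end{description}
\end{corollary}

\begin{proof}
Put $\ell=\sqrt{\beta T/e_{0}}$, so that $\beta T=e_{0}\ell^{2}$ and
$\sqrt{\beta e_{0}T}=e_{0}\ell$. Suppose first that $\ell<1$, which does not
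occur in (ii). By (\ref{r:parts}), $F(R,T)$ is a sum of $N2^{N}R^{N-1}$ terms
$\pm v_{j}(\alpha)$. Each is at most $(2N+1)e_{0}\ell$ by (\ref{r:sup}), which
gives (i) and (iii).

If $\ell\geq1$, then (\ref{r:flux}) implies
\begin{equation*}
F(R,T)\leq c\,e_{0}\bigl(L^{N}-R^{N}+\ell^{2}/H\bigr),\qquad
H=\sum_{r=R+1}^{L}r^{1-N}.
\end{equation*}
For (i), take $L=R+\lceil\ell\rceil$. For (ii), put $y=\ell/R>1$ and take
$L=\lfloor(R+1)\sqrt{y}\rfloor$. Then
$H\geq\log\frac{L+1}{R+1}\geq\frac{1}{2}\log y$ and
$L^{2}\leq4\ell^{2}/y\leq4\ell^{2}/\log y$. For (iii), take $L=R+k$ with
$k=\min\{R,\lceil\ell\rceil\}$. Then $L^{N}-R^{N}\leq Nk(2R)^{N-1}$ and
$H\geq k(2R)^{1-N}$, and we conclude with $k+\ell^{2}/k\leq3\ell+\ell^{2}/R$.
\end{proof}

By (\ref{r:DF}), as $T\to\infty$ the dissipation $D(R,T)$ is $O(\sqrt{T})$ for
$N=1$, $O(T/\log T)$ for $N=2$, and $O(R^{N-2}T)$ for $N\geq3$. These are the
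rates of \cite[Corollary 3]{S13}. By (\ref{r:time}), the first two also bound
the time spent in a compact set containing no equilibria.

\begin{remark}
We do not claim the numerical constants of \cite[Theorem 2]{S13}. In fact the
value $c=2$ stated there for (i) can fail for small $T$. Take $X=[0,\frac14]$,
$\varphi(s,t)=\min\{s+t,\frac14\}$ and $\theta(s)=\min\{1,5-20s\}$. Let
$p(\alpha)$ equal $-2$ for $\alpha\leq0$, $3$ for $\alpha=1$, and $0$ for
$\alpha\geq2$. Then $-4\leq\dv p-p^{2}\leq0$, and
\begin{equation*}
f_{s}=\theta(s)p,\qquad d_{s}=\theta(s)p^{2},\qquad
e_{s}=1+(\dv p-p^{2})\int_{0}^{s}\theta(\sigma)\,d\sigma
\end{equation*}
define a bounded Lattice EDS with $\beta=1$. The orbit of $s=0$ has initial
energy $1$ at every site, and $F(1,\frac15)=1>2/\sqrt{5}$.
\end{remark}

\subsection{Cubes that do not lose energy}

A different choice of $J$ gives \cite[Theorem 1]{S13}, which requires neither
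boundedness nor compactness.

\begin{corollary}
Consider a Lattice EDS, a point $u\notin\mathcal{E}$ and $T>0$. Let $J_{T}$ be
the set of integers $r\geq1$ with $E(r,T)\geq E(r,0)$. Then
$\sum_{r\in J_{T}}r^{1-N}<\infty$.
\end{corollary}

\begin{proof}
By (A2) and (A5), there is $\beta>0$ with $|f|^{2}\leq\beta d$ along the orbit
for $0\leq t\leq T$. Thus (\ref{r:hyp}) holds with
$g=\int_{0}^{T}d(\cdot,t)\,dt$, $a=e(\cdot,0)-e(\cdot,T)$ and $\tau=\beta T$. By
(A2) and (A3), we can fix $R$ with $D(R,T)>0$.

Let $J\subset J_{T}\cap(R,\infty)$ be finite and non-empty. Since the cubes are
nested, $\chi_{J}^{2}$ is a combination of the functions $1_{C^{\ast}(r)}$,
$r\in J$, with non-negative coefficients. Hence $\sum\chi_{J}^{2}a\leq0$, and
Lemma \ref{l:cutoff} gives
\begin{equation*}
H_{J}\leq\frac{N2^{N}(\tau+\|v\|_{\infty})}{D(R,T)}.
\end{equation*}
This bound does not depend on $J$, so the series converges.
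\end{proof}

\end{document}
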